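\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{at}{Theorem}
\renewcommand{\theat}{\Alph{at}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\textsc{#1}\ \textsl{#2}}
\newcommand{\Fhat}{\hat F}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wre}{\mathbin{\mathrm{wr}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Failure of Howson's Theorem]{Howson's Theorem fails for Free Profinite Groups}
\author{Claude}
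\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two free closed subgroups of finite rank of a free
profinite group may intersect in a free profinite group of infinite
rank. Hence the compositum of two fields with finitely generated free
absolute Galois groups may be Hilbertian.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent Howson's theorem says that two finitely generated subgroups
of an abstract free group have a finitely generated intersection
\cite{How}. Lubotzky carried it over to pro-$p$ groups:

\begin{at}
Let $H$ and $H'$ be finitely generated closed subgroups of a free
pro-$p$ group. Then $H\cap H'$ is finitely generated \cite{Lub}.
\end{at}

Shusterman and Zalesskii prove the same for Demushkin groups, and
show that the property is preserved by free pro-$p$ products
\cite{ShZ}. In a free profinite group the conclusion is known when
$H$ and $H'$ are closures of finitely generated subgroups of the
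abstract free group on a basis \cite{WiZ}. Other classical theorems
on free groups have been examined for arbitrary closed subgroups in
\cite{Jar} and \cite{Shu}, but we know of no earlier answer for
Howson's theorem. Intersections of normal subgroups, on the other
hand, are described by Bary-Soroker's finite rank version of Haran's
Diamond Theorem \cite[Cor.~3.2]{Bar}:

\begin{at}
Let $e\geq2$ be an integer and let $N,N'$ be incomparable closed
normal subgroups of $\Fhat_e$, not both open. Then
$N\cap N'\cong\Fhat_\omega$.
\end{at}

One of the groups $N,N'$ is already not finitely generated
\cite{Jar}, so Theorem B leaves room for a profinite Howson theorem.
We prove that there is no such theorem, even for subgroups which are
themselves free:

\begin{at}
Let $e\geq 2$ and $n\geq 6$ be integers. Then $\Fhat_e$ has closed
subgroups $H$ and $H'$ with $H\cong H'\cong\Fhat_n$ and
$H\cap H'\cong\Fhat_\omega$. If $n\geq12$, then $H$ and $H'$ may be
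chosen conjugate in $\Fhat_e$.
\end{at}

Every finitely generated projective group embeds into $\Fhat_e$, so
it is enough to find $H$ and $H'$ in such a group. We start from the
mechanism behind Moldavanskii's counterexample to Howson's property in
$F_2\times\bbZ$ \cite{Mol}: two different elements induce the same
shift on a free group of infinite rank. If the shifting group and the
shifted group have coprime orders, their semidirect product is
projective (Lemma~\ref{coprime}). Coprime actions were used earlier
by Herfort and Ribes to obtain fixed subgroups of infinite rank in
free pro-$p$ groups \cite{HeR}.

The order of the resulting intersection misses a prime, so this
intersection is not $\Fhat_\omega$. We repair this by taking the free
product of two examples, one for the prime $2$ and one for the odd
primes (Proposition~\ref{projective_example}).

The two subgroups are then projective but not free, and we have to
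enlarge them without enlarging their intersection. To this end we
amalgamate a free group along each of them. The amalgam stays
projective if every cocycle of the subgroup extends to the free
group. We call a retract with this property ``pliant'', and prove that
every projective group with $d$ generators is pliant in
$\Fhat_{d+2}$ (Proposition~\ref{pliant_embedding}). This step and the
preceding one each use a consequence of the classification of finite
simple groups.

We fall short of a full description: we do not know which projective
groups are intersections of two finitely generated subgroups, nor the
least possible $n$ in Theorem C. Our methods also give nothing on
Shafarevich's conjecture, the central problem behind the study of
free subgroups.

The last section determines the full formations $\mathcal C$ for
which free pro-$\mathcal C$ groups have Howson's property. It also
derives a source of Hilbertian fields that differs from the Diamond
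Theorem in that no Galois extension is involved:

\begin{at}
Let $K$ be a PAC field with $\Gal(K)\cong\Fhat_e$, $2\leq e<\infty$,
and let $n\geq6$. Then $K$ has separable algebraic extensions $M_1$
and $M_2$ with $\Gal(M_1)\cong\Gal(M_2)\cong\Fhat_n$ whose compositum
is Hilbertian. If $n\geq 12$, then $M_1$ and $M_2$ may be chosen
conjugate over $K$.
\end{at}

\section{The coprime shift trick}
\noindent We prove Theorem C with ``projective'' in place of ``free''.
From now on subgroups are closed, and homomorphisms and cocycles are
continuous. The free profinite product is denoted by $\amalg$.

\begin{remark}[Projective groups and free products]\label{facts}
We use the following standard facts; see \cite[Chap.~22]{FrJ} and
\cite[Chaps.~7 and 9]{RiZ}.
\begin{enumerate}
\item A profinite group $G$ is projective if every homomorphism
$G\to A$ lifts along every epimorphism $B\to A$ of profinite groups.
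It suffices to check this when $B$ is finite and the kernel is
abelian. Equivalently, for each prime $p$ the $p$-Sylow subgroups of
$G$ are free pro-$p$.
\item Subgroups, inverse limits, and finite free products of
projective groups are projective. So are free pro-$\pi$ groups, for
each set $\pi$ of primes.
\item If $A_i\leq E_i$ for $i=1,2$, then the subgroup
$\gen{A_1,A_2}$ of $E_1\amalg E_2$ is $A_1\amalg A_2$.
\item A finitely generated projective group embeds into $\Fhat_e$ for
each $e\geq2$. Indeed, by the Nielsen-Schreier formula it is a
quotient of an open subgroup of $\Fhat_e$, and the quotient map
splits.
\end{enumerate}
\end{remark}

\begin{lemma}\label{coprime}
Let $\pi$ be a nonempty set of primes and $q\notin\pi$ a prime. Then
there are a finitely generated projective pro-$(\pi\cup\{q\})$ group
$E$ and subgroups $A,A'$ of $E$, each generated by two elements, such
that $P=A\cap A'$ is a pro-$\pi$ group with the following property:
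\begin{enumerate}
\item[$(*)$] if $\phi\colon P\to D$ and $\alpha\colon B\to D$ are
epimorphisms and $B$ is a finite $\pi$-group, then there is an
epimorphism $\gamma\colon P\to B$ with $\alpha\circ\gamma=\phi$.
\end{enumerate}
In particular, $P$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $P^{(k)}$ be the free pro-$\pi$ group on the symbols $x_j$,
$j\in\bbZ/q^k\bbZ$. Reduction of the indices gives epimorphisms
$P^{(k+1)}\to P^{(k)}$. Put $P=\varprojlim P^{(k)}$. Then $P$ is
projective, it is generated by elements $x_j$ with $j\in\bbZ_q$, and
$\bbZ_q$ acts continuously on $P$ by translating the indices.

A map $\phi$ as in $(*)$ factors through some $P^{(k)}$ with
$q^k\geq\rank(B)$. By Gasch\"utz's lemma
\cite[Lemma~17.7.2]{FrJ}, the images in $D$ of the $q^k$ free
generators lift to generators of $B$. This gives $(*)$.

Let $Q$ be the free pro-$q$ group on $t,t'$. Let it act on $P$ through
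the homomorphism $Q\to\bbZ_q$ which maps both $t$ and $t'$ to $1$, and
put $E=P\rtimes Q$. Since $q\notin\pi$, each Sylow subgroup of $E$ is
a Sylow subgroup of $P$ or a conjugate of $Q$. Hence $E$ is
projective.

Put $A=P\gen{t}$ and $A'=P\gen{t'}$. Since $\bbZ$ is dense in
$\bbZ_q$, we have $A=\gen{x_0,t}$ and $A'=\gen{x_0,t'}$, so
$E=\gen{x_0,t,t'}$. Finally, $\gen{t}\cap\gen{t'}=1$ in $Q$, so
$A\cap A'=P$.
\end{proof}

The next lemma rests on a theorem of Burness and Guralnick
\cite{BuG}: if $S$ is a finite nonabelian simple group and $r$ is a
prime divisor of $|S|$, then $S$ is generated by a suitable $2$-Sylow
subgroup together with a suitable $r$-Sylow subgroup.

\begin{lemma}\label{omega}
Let $\pi_1$ be the set of odd primes and $\pi_2=\{2\}$. For $i=1,2$
let $P_i$ be a projective pro-$\pi_i$ group of rank at most
$\aleph_0$ which satisfies $(*)$ for $\pi_i$. Then
$P_1\amalg P_2\cong\Fhat_\omega$.
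\end{lemma}

\begin{proof}
Put $P=P_1\amalg P_2$. Let $\phi\colon P\to D$ and
$\alpha\colon B\to D$ be epimorphisms with $B$ finite. By Iwasawa's
theorem \cite[Cor.~24.8.3]{FrJ}, we only have to lift $\phi$ to an
epimorphism $P\to B$. By induction on $|B|/|D|$ we may assume that
$C=\Ker(\alpha)$ is a minimal normal subgroup of $B$.

We claim that $C=\gen{T_1,T_2}$, where $T_i$ is a $\pi_i$-group and
\begin{equation}\label{normalizer}
\alpha(N_B(T_i))=D,\qquad i=1,2.
\end{equation}
If $C$ is abelian, it is a $p$-group for some $p$. We then take one
$T_i$ to be $C$ and the other trivial. Otherwise $C\cong S^k$ with
$S$ nonabelian simple. Choose an odd prime $r$ dividing $|S|$, and
apply \cite{BuG} in each coordinate. This gives an $r$-Sylow subgroup
$T_1$ and a $2$-Sylow subgroup $T_2$ of $C$ which generate $C$. They
satisfy (\ref{normalizer}) by the Frattini argument.

Since $P_i$ is projective, (\ref{normalizer}) allows us to lift
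$\phi|_{P_i}$ to a homomorphism $\psi_i\colon P_i\to N_B(T_i)$. Then
$B_i=\psi_i(P_i)T_i$ is a $\pi_i$-group and
$\alpha(B_i)=\phi(P_i)$. By $(*)$, $\phi|_{P_i}$ lifts to an
epimorphism $\gamma_i\colon P_i\to B_i$. Together $\gamma_1$ and
$\gamma_2$ define a lift $\gamma\colon P\to B$ of $\phi$. Its image
contains $\gen{T_1,T_2}=C$, so $\gamma$ is surjective.
\end{proof}

\begin{lemma}\label{intersection}
Let $E_1,E_2$ be profinite groups. For $i=1,2$ let $A_i,A'_i$ be
subgroups of $E_i$, and put $P_i=A_i\cap A'_i$. Then, in
$E=E_1\amalg E_2$,
$$
\gen{A_1,A_2}\cap\gen{A'_1,A'_2}=\gen{P_1,P_2}.
$$
\end{lemma}

\begin{proof}
Write $A=\gen{A_1,A_2}$ and $A'=\gen{A'_1,A'_2}$, and let
$x\in A\smallsetminus\gen{P_1,P_2}$. We have to show that
$x\notin A'$. Choose an open subgroup $U$ of $E$ which contains
$P_1$ and $P_2$ but not $x$. By compactness, $E_i$ has an open normal
subgroup $N_i$ which acts trivially on $E/U$ and satisfies
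$A_iN_i\cap A'_iN_i\leq U$. We may therefore pass to the quotient
$(E_1/N_1)\amalg(E_2/N_2)$, and redefine $P_i$ as the intersection of
the images of $A_i$ and $A'_i$. So we assume that $E_1,E_2$ are
finite, $P_1,P_2\leq U$, and $x\notin U$.

The projection $E\to E_i$ maps $A$ onto $A_i$. Hence $A$ acts on the
finite set
$$
\Omega=E/U\times A_1/P_1\times A_2/P_2.
$$
The point $o=(U,P_1,P_2)$ is moved by $x$, and its stabilizer in
$A_i$ is $P_i$.

We embed $\Omega$, as an $A_i$-set, into a finite $E_i$-set
$\Omega_i$, one orbit at a time. The orbit $A_i/P_i$ of $o$ embeds
into $E_i/A'_i$, with $o$ going to the coset $A'_i$. Each other orbit
$A_i/D$ embeds into its own copy of $E_i/D$. Now glue $\Omega_1$ and
$\Omega_2$ along $\Omega$, and let $E_i$ act trivially outside
$\Omega_i$. This defines an action of $E$ on
$\Omega_1\cup\Omega_2$.

In this action $A_1$ and $A_2$ preserve $\Omega$ and act on it as
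before. Hence so does $A$, and in particular $x$ moves $o$. But
$A'_1$ and $A'_2$ fix $o$. Consequently, $x\notin A'$.
\end{proof}

\begin{proposition}\label{projective_example}
There are a finitely generated projective group $E$ and subgroups
$A,A'$ of $E$, each generated by four elements, with
$A\cap A'\cong\Fhat_\omega$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{coprime} with $\pi$ the set of odd primes and $q=2$
to get $E_1,A_1,A'_1,P_1$. Apply it again with $\pi=\{2\}$ and $q=3$
to get $E_2,A_2,A'_2,P_2$. Put $E=E_1\amalg E_2$, $A=\gen{A_1,A_2}$,
and $A'=\gen{A'_1,A'_2}$. By Lemma~\ref{intersection} and
Remark~\ref{facts}(c), $A\cap A'=P_1\amalg P_2$. Each $P_i$ is a
subgroup of a finitely generated projective group, so it is
projective of rank at most $\aleph_0$. Now use Lemma~\ref{omega}.
\end{proof}

\section{Pliant subgroups}
\noindent We now enlarge the groups $A$ and $A'$ of
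Proposition~\ref{projective_example} to free groups. For a profinite
group $F$ and a finite $F$-module $V$, let $Z^1(F,V)$ be the group of
cocycles, that is, of maps $z\colon F\to V$ with
$z(gh)=z(g)+gz(h)$. A cocycle is determined by its values on a set of
generators, and on a basis of a free group these values are
arbitrary. The second condition in the following definition is a
cohomological variant of Haran's relative projectivity \cite{Ha1}.

\begin{definition}[Pliant subgroups]
A subgroup $A$ of a profinite group $F$ is {\bf pliant} in $F$ if
\begin{enumerate}
\item there is a homomorphism $F\to A$ which is the identity on $A$,
and
\item the restriction map $Z^1(F,V)\to Z^1(A,V)$ is surjective for
every finite $F$-module $V$.
\end{enumerate}
\end{definition}

We need a bound on cocycles of the type due to Aschbacher and
Guralnick \cite{AsG}. We derive it from the theorem, completed in
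that paper, that every finite simple group is generated by two
elements.

\begin{lemma}\label{bound}
Let $G$ be a profinite group and $W$ a normal subgroup of $G$ which
is a direct product of finite simple groups, abelian or not. Let $V$
be a finite simple $G$-module on which $W$ acts nontrivially. Then
$|Z^1(G,V)|\leq|V|^2$.
\end{lemma}

\begin{proof}
We have $V^W=0$. By the inflation-restriction sequence, $H^1(G,V)$
embeds into $H^1(W,V)$. By Clifford's theorem, $V$ is a direct sum of
nontrivial simple $W$-modules $V_j$.

For each $j$ some simple direct factor $S$ of $W$ acts nontrivially on
$V_j$. Since $S$ is normal in $W$, we have $V_j^S=0$, so $H^1(W,V_j)$
embeds into $H^1(S,V_j)$. There are at most $|V_j|^2$ cocycles
$S\to V_j$, and exactly $|V_j|$ of them are coboundaries. Hence
$|H^1(W,V_j)|\leq|V_j|$. Therefore $|H^1(G,V)|\leq|V|$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{pliant_embedding}
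Let $A$ be a projective group generated by $d$ elements, and let
$n\geq d+2$ be an integer. Then $A$ is isomorphic to a pliant subgroup
of $\Fhat_n$.
\end{proposition}

\begin{proof}
Put $F=\Fhat_n$ and choose an epimorphism $\rho\colon F\to A$. We
construct a section of $\rho$ with pliant image. The proof has four
parts.

\step{Part A:}{Levels.} Put $N_0=\Ker(\rho)$. Inductively, let
$N_{i+1}$ be the intersection of the maximal open normal subgroups of
$N_i$ (and $N_{i+1}=1$ if $N_i=1$). Each $N_i$ is normal in $F$, and
$N_i/N_{i+1}$ is a direct product of finite simple groups. In a finite
quotient of $F$ the images of the $N_i$ decrease strictly until they
become trivial. Hence $\bigcap_iN_i=1$ and $F=\varprojlim F/N_i$.

Define the \emph{level} of a finite simple $F$-module $V$ as the
least $i$ such that $N_i$ acts trivially on $V$. Let $k_V$ be the
finite field $\operatorname{End}_F(V)$, and put
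$m_V=d\cdot\dim_{k_V}V$.

\step{Part B:}{Independent cocycles.} Fix $i\geq1$, and let $V$ be of
level $i$. The restriction of a cocycle $z\in Z^1(F,V)$ to $N_i$ is an
$F$-equivariant homomorphism $N_i\to V$. Since $V$ is elementary
abelian, this homomorphism vanishes on $N_{i+1}$. So $z$ factors
through $F/N_{i+1}$.

The cocycles which vanish on $N_i$ form the subspace $Z^1(F/N_i,V)$.
By Lemma~\ref{bound}, applied with $W=N_{i-1}/N_i$, its dimension over
$k_V$ is at most $2\dim_{k_V}V$. The dimension of $Z^1(F,V)$ is
$n\dim_{k_V}V$, and $n-2\geq d$. Hence there are cocycles
$$
z_{V,1},\ldots,z_{V,m_V}\in Z^1(F,V)
$$
whose restrictions to $N_i$ are linearly independent over $k_V$.

Let $V$ run over representatives of the isomorphism classes of simple
modules of level $i$, and put $R_i=\prod_VV^{m_V}$. Consider the
homomorphism
$$
\theta_i\colon F/N_{i+1}\to R_i\rtimes F/N_i,\qquad
\theta_i(gN_{i+1})=\bigl((z_{V,j}(g))_{V,j},\,gN_i\bigr).
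$$
We claim that $\theta_i$ is surjective. The projection of
$\theta_i(N_i/N_{i+1})$ to a finite subproduct of $R_i$ is a submodule
of a semisimple module. If it were proper, it would be killed by a
nonzero module homomorphism to one of the modules $V$. That would be a
nontrivial $k_V$-linear relation among the restrictions
$z_{V,j}|_{N_i}$. So the closed subgroup $\theta_i(N_i/N_{i+1})$ is
all of $R_i$, and the claim follows.

\step{Part C:}{Construction of the section.} We define homomorphisms
$s_i\colon A\to F/N_i$ such that $s_{i+1}$ lifts $s_i$. Let $s_0$ be
the inverse of the isomorphism induced by $\rho$. Since $A$ is
projective, $s_0$ has a lift $s_1$.

Suppose that $i\geq1$ and $s_i$ has been defined. Then $A$ acts
through $s_i$ on each $V$ of level $i$, and
$\dim_{k_V}Z^1(A,V)\leq m_V$. Choose cocycles
$y_{V,1},\ldots,y_{V,m_V}$ which span $Z^1(A,V)$ over $k_V$. They
define a homomorphism
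$$
A\to R_i\rtimes F/N_i,\qquad
a\mapsto\bigl((y_{V,j}(a))_{V,j},\,s_i(a)\bigr).
$$
Since $A$ is projective and $\theta_i$ is surjective, it lifts to a
homomorphism $s_{i+1}\colon A\to F/N_{i+1}$. Then $s_{i+1}$ lifts
$s_i$, and $z_{V,j}\circ s_{i+1}=y_{V,j}$.

In the limit we obtain $s\colon A\to F$ such that
$\rho\circ s=\mathrm{id}_A$ and
\begin{equation}\label{restrictions}
z_{V,j}\circ s=y_{V,j}\quad\text{for all $V$ of positive level and
all $j$.}
\end{equation}
We identify $A$ with $s(A)$. Then $\rho$ is the identity on $A$.

\step{Part D:}{Extension of cocycles.} Let $V$ be a nonzero finite
$F$-module and $y\in Z^1(A,V)$. We extend $y$ to $F$ by induction on
$|V|$. If $V$ is simple of level $0$, then $y\circ\rho$ is an
extension. If $V$ is simple of positive level, then $y$ is a linear
combination of the $y_{V,j}$, and (\ref{restrictions}) gives an
extension.

Otherwise, let $V'$ be a nonzero proper submodule of $V$. The image of
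$y$ in $Z^1(A,V/V')$ extends to $F$. Since $F$ is free, the extension
lifts to some $z\in Z^1(F,V)$. Then $y-z|_A$ takes its values in $V'$,
so it extends to some $z'\in Z^1(F,V')$. The cocycle $z+z'$ extends
$y$.
\end{proof}

In the next lemma we use twisted wreath products, as Haran does in
\cite{Ha2}, although here they only serve to separate elements.

\begin{lemma}\label{amalgam}
Let $E$ and $F$ be projective groups with a common subgroup $A$ which
is pliant in $F$. Let $G$ be the pushout of $E\leftarrow A\to F$ in
the category of profinite groups. Then $G$ is projective, and the maps
$E\to G$ and $F\to G$ are injective.
\end{lemma}

\begin{proof}
Let $\rho\colon F\to A$ be a retraction and $N=\Ker(\rho)$. Thus
$F=A\ltimes N$.

\step{Part A:}{Injectivity.} The maps $\mathrm{id}_E$ and $\rho$
define a homomorphism $G\to E$. Hence $E\to G$ is injective, and the
kernel of $F\to G$ lies in $N$.

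Let $1\neq x\in N$. Choose an open normal subgroup $L$ of $F$ with
$x\notin L$, and an open normal subgroup $D$ of $E$ with
$A\cap D\leq L$. Put $\bar N=N/(N\cap L)$, $\bar E=E/D$, and
$\bar A=AD/D$. Conjugation induces a right action of $\bar A$ on
$\bar N$. Form the twisted wreath product
$$
\bar N\wre_{\bar A}\bar E=
\bar E\ltimes\operatorname{Ind}_{\bar A}^{\bar E}\bar N
$$
\cite[Def.~13.7.2]{FrJ}. The functions in
$\operatorname{Ind}_{\bar A}^{\bar E}\bar N$ which are supported on
$\bar A$ form a copy of $\bar N$, on which $\bar A$ acts in the given
way. So the wreath product contains $\bar E$ and
$\bar A\ltimes\bar N$, with $\bar A$ as a common subgroup. The natural
maps $E\to\bar E$ and $F\to\bar A\ltimes\bar N$ agree on $A$. Hence
they define a homomorphism from $G$ to the wreath product, and the
image of $x$ under it is nontrivial. Thus $F\to G$ is injective.

\step{Part B:}{Projectivity.} Let $\phi\colon G\to C$ be a
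homomorphism, and $\alpha\colon B\to C$ an epimorphism of finite
groups with an abelian kernel $V$. Then $V$ is a $G$-module through
$\phi$. Choose lifts $\gamma_E\colon E\to B$ of $\phi|_E$ and
$\gamma_F\colon F\to B$ of $\phi|_F$. The map
$a\mapsto\gamma_E(a)\gamma_F(a)^{-1}$ is a cocycle $A\to V$. Since $A$
is pliant, it extends to a cocycle $z\colon F\to V$. Then
$g\mapsto z(g)\gamma_F(g)$ is a homomorphism $F\to B$ which lifts
$\phi|_F$ and agrees with $\gamma_E$ on $A$. Together with $\gamma_E$
it defines a lift $G\to B$ of $\phi$. By Remark~\ref{facts}(a), $G$ is
projective.
\end{proof}

\begin{theorem}[Failure of Howson's Theorem]\label{main}
Let $e\geq2$ be an integer.
\begin{enumerate}
\item For all integers $n,n'\geq6$ there are subgroups
$H\cong\Fhat_n$ and $H'\cong\Fhat_{n'}$ of $\Fhat_e$ with
$H\cap H'\cong\Fhat_\omega$.
\item For each integer $n\geq12$ there are a subgroup $H\cong\Fhat_n$
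of $\Fhat_e$ and an element $g\in\Fhat_e$ with
$H\cap gHg^{-1}\cong\Fhat_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{facts}(d), we may replace $\Fhat_e$ in each statement
by any finitely generated projective group.

\step{Part A:}{Proof of (a).} Take $E,A,A'$ as in
Proposition~\ref{projective_example}. The groups $A$ and $A'$ are
projective and have four generators. By
Proposition~\ref{pliant_embedding}, we may regard $A$ as a pliant
subgroup of $H=\Fhat_n$, and $A'$ as a pliant subgroup of
$H'=\Fhat_{n'}$. Let $G$ be the colimit of the diagram of profinite
groups
$$
H\longleftarrow A\longrightarrow E\longleftarrow A'\longrightarrow H'.
$$
It is obtained from $E$ by two pushouts. By Lemma~\ref{amalgam},
applied twice, $G$ is projective and contains $E$, $H$, and $H'$.
These three groups generate $G$, so $G$ is finitely generated.

A retraction $H\to A$ and the identity maps of $E$ and $H'$ define an
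endomorphism of $G$. It fixes each element of $H'$ and maps $H$ into
$A$. Hence $H\cap H'\leq A$. By symmetry, $H\cap H'\leq A'$.
Consequently,
$$
H\cap H'=A\cap A'\cong\Fhat_\omega.
$$

\step{Part B:}{Proof of (b).} By (a), $G=\Fhat_2$ has subgroups
$X\cong\Fhat_6$ and $X'\cong\Fhat_{n-6}$ with
$X\cap X'\cong\Fhat_\omega$. Let $g$ generate the second factor of
$G\amalg\hat{\bbZ}$. For $j=0,1,2$ write $G_j$, $X_j$, $X'_j$ for the
images of $G$, $X$, $X'$ under $x\mapsto g^jxg^{-j}$.

There is a homomorphism
$$
G\amalg\hat{\bbZ}\to(G\amalg G\amalg G)\rtimes\bbZ/3\bbZ
$$
which maps $G$ identically onto the first factor and $g$ onto the
cyclic shift. It shows that $\gen{G_0,G_1,G_2}$ is the free product
$G_0\amalg G_1\amalg G_2$.

Put $H=\gen{X_0,X'_1}$. By Remark~\ref{facts}(c), $H\cong\Fhat_n$.
Also, $gHg^{-1}=\gen{X_1,X'_2}$. Two applications of
Lemma~\ref{intersection} give
$$
H\cap gHg^{-1}=X'_1\cap X_1\cong\Fhat_\omega,
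$$
as required.
\end{proof}

\section{Applications}
\noindent The pro-$p$ groups of Theorem A are the only case of their
kind. A class $\mathcal C$ of finite groups is a \textbf{full
formation} if it is closed under subgroups, quotients, and
extensions. Let $\Fhat_e(\mathcal C)$ denote the free
pro-$\mathcal C$ group on $e$ generators.

\begin{theorem}\label{formations}
Let $\mathcal C$ be a full formation which contains a nontrivial
group, and let $2\leq e<\infty$. The following are equivalent:
\begin{enumerate}
\item Any two finitely generated subgroups of $\Fhat_e(\mathcal C)$
have a finitely generated intersection.
\item Any two subgroups of $\Fhat_e(\mathcal C)$ of rank at most $2$
have a finitely generated intersection.
\item $\mathcal C$ is the class of finite $p$-groups for some prime
$p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem A shows that (c) implies (a), and (a) contains (b). Suppose
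that (c) fails. Then $\mathcal C$ contains $\bbZ/p\bbZ$ and
$\bbZ/q\bbZ$ for two distinct primes $p$ and $q$. Take $E,A,A'$ from
Lemma~\ref{coprime} with $\pi=\{p\}$. The group $E$ is an extension of
a pro-$p$ group by a pro-$q$ group, so it is pro-$\mathcal C$.

By the Nielsen-Schreier formula \cite[Prop.~17.6.2]{FrJ},
$\Fhat_e(\mathcal C)$ has open subgroups which are free
pro-$\mathcal C$ of arbitrarily large rank. One of them maps onto $E$,
and the map splits because $E$ is projective. Thus $A$ and $A'$ become
subgroups of $\Fhat_e(\mathcal C)$, and they violate (b).
\end{proof}

A Hilbertian field has infinitely many separable quadratic
extensions. So a field with a finitely generated absolute Galois group
is never Hilbertian. Theorem~\ref{main} shows that two such fields may
nonetheless generate a Hilbertian field:

\begin{theorem}\label{fields}
Let $K$ be a PAC field with $\Gal(K)\cong\Fhat_e$, $2\leq e<\infty$,
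and let $n\geq6$. Then $K$ has separable algebraic extensions $M_1$
and $M_2$ such that each $M_i$ is PAC with $\Gal(M_i)\cong\Fhat_n$,
and $M_1M_2$ is Hilbertian. If $n\geq12$, we may take
$M_2=\sigma M_1$ for some $\sigma\in\Gal(K)$.
\end{theorem}

\begin{proof}
Let $M_1$ and $M_2$ be the fixed fields of the two subgroups of
$\Gal(K)$ given by Theorem~\ref{main}(a), or by Theorem~\ref{main}(b)
if $n\geq12$. Then
$$
\Gal(M_1M_2)=\Gal(M_1)\cap\Gal(M_2)\cong\Fhat_\omega.
$$
Algebraic extensions of PAC fields are PAC \cite[Cor.~11.2.5]{FrJ}. A
PAC field with absolute Galois group $\Fhat_\omega$ is Hilbertian
\cite[Cor.~27.3.3]{FrJ}. Hence $M_1M_2$ is Hilbertian.
\end{proof}

Such fields already occur among the algebraic numbers.

\begin{corollary}
Every countable Hilbertian field $K_0$, in particular $\mathbb Q$, has
separable algebraic extensions $M_1$ and $M_2$ with
$\Gal(M_1)\cong\Gal(M_2)\cong\Fhat_6$ such that $M_1M_2$ is
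Hilbertian. Thus Howson's theorem fails in $\Gal(K_0)$.
\end{corollary}

\begin{proof}
By theorems of Jarden, the fixed field $K$ of almost every pair of
elements of $\Gal(K_0)$ is PAC and satisfies $\Gal(K)\cong\Fhat_2$
\cite[Thms.~18.5.6 and 18.6.1]{FrJ}. Apply Theorem~\ref{fields} to
$K$.
\end{proof}

\begin{thebibliography}{How}

\bibitem[AsG]{AsG} M. Aschbacher and R. Guralnick, \emph{Some
applications of the first cohomology group}, J. Algebra \textbf{90}
(1984), 446--460.

\bibitem[Bar]{Bar} L. Bary-Soroker, \emph{Diamond theorem for a
finitely generated free profinite group}, Math. Ann. \textbf{336}
(2006), 949--961; arXiv:math/0509304.

\bibitem[BuG]{BuG} T. C. Burness and R. M. Guralnick, \emph{On the
generation of simple groups by Sylow subgroups}, in: Amitsur
Centennial Symposium, Contemp. Math. \textbf{800}, Amer. Math. Soc.,
2024.

\bibitem[FrJ]{FrJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic},
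second edition, Springer, 2005.

\bibitem[Ha1]{Ha1} D. Haran, \emph{On closed subgroups of free
products of profinite groups}, Proc. London Math. Soc. \textbf{55}
(1987), 266--298.

\bibitem[Ha2]{Ha2} D. Haran, \emph{Free subgroups of free profinite
groups}, J. Group Theory \textbf{2} (1999), 307--317.

\bibitem[HeR]{HeR} W. Herfort and L. Ribes, \emph{On automorphisms of
free pro-$p$-groups I}, Proc. Amer. Math. Soc. \textbf{108} (1990),
287--295.

\bibitem[How]{How} A. G. Howson, \emph{On the intersection of finitely
generated free groups}, J. London Math. Soc. \textbf{29} (1954),
428--434.

\bibitem[Jar]{Jar} M. Jarden, \emph{A Karrass--Solitar theorem for
profinite groups}, J. Group Theory \textbf{9} (2006), 139--146.

\bibitem[Lub]{Lub} A. Lubotzky, \emph{Combinatorial group theory for
pro-$p$ groups}, J. Pure Appl. Algebra \textbf{25} (1982), 311--325.

\bibitem[Mol]{Mol} D. I. Moldavanskii, \emph{The intersection of
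finitely generated subgroups}, Sibirsk. Mat. Zh. \textbf{9} (1968),
1422--1426.

\bibitem[RiZ]{RiZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups},
second edition, Springer, 2010.

\bibitem[Shu]{Shu} M. Shusterman, \emph{Free subgroups of finitely
generated free profinite groups}, arXiv:1501.01227.

\bibitem[ShZ]{ShZ} M. Shusterman and P. Zalesskii, \emph{Virtual
retraction and Howson's theorem in pro-$p$ groups}, arXiv:1705.09096.

\bibitem[WiZ]{WiZ} J. S. Wilson and P. A. Zalesskii, \emph{Conjugacy
separability of certain Bianchi groups and HNN extensions}, Math.
Proc. Cambridge Philos. Soc. \textbf{123} (1998), 227--242.

\end{thebibliography}

\end{document}
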